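# A short proof of the limit theorem for maximal counts in the stopped occupancy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balls are thrown uniformly into $n$ boxes until only $\ell$ boxes contain at most $m$ balls. Gnedin, Janson and Malinovsky showed that the $K$ largest counts are then close in total variation to the rounded top points of a randomly shifted Poisson process. We give a short elementary proof. If the counts tied with the $K$th largest are also recorded, the joint law of the largest counts and the stopping time is a single multinomial term, which can be compared with the approximating law factor by factor. The proof gives the approximation jointly with the stopping time. A refinement shows that the error has exact order $(\log\log n)^2/\log n$.

## 1. The theorem

Fix integers $m,\ell\ge0$ and $K\ge1$, and let $n$ be large. Balls are thrown independently and uniformly into $n$ boxes until only $\ell$ boxes contain at most $m$ balls. Let $M_{n,1}\ge\dots\ge M_{n,n}$ be the box counts at that moment. The case $m=\ell=0$ is the coupon collector's problem.

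As usual (see [2]), we let the boxes receive their balls according to independent Poisson processes of rate 1. Successive balls still go to independent uniform boxes, so the law of the stopped counts is unchanged. Let $\tau_n$ be the stopping time in this continuous-time model. Put $L=\log n$ and

$$
\alpha_n=L+m\log L-\log m!,\qquad
a_n=L+(e-1)\alpha_n-\log\bigl((e-1)\sqrt{2\pi eL}\,\bigr).
$$

Expanding gives the centring constant of [1]:

$$
a_n=eL+\bigl((e-1)m-\tfrac12\bigr)\log L-\log\bigl((e-1)\,m!^{\,e-1}\sqrt{2\pi e}\,\bigr).
$$

Let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-x}dx$. Let $\tau$ be independent of them, with density $\exp(-(\ell+1)s-e^{-s})/\ell!$ on $\mathbb R$. Define

$$
Z_{n,i}=\lceil \xi_i+(e-1)\tau+a_n\rceil .
$$

**Theorem 1.** *As $n\to\infty$,*

$$
d_{\rm TV}\bigl((\tau_n-\alpha_n,\,M_{n,1},\dots,M_{n,K}),\ (\tau,\,Z_{n,1},\dots,Z_{n,K})\bigr)\to0 .
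$$

Deleting the first coordinate gives the main theorem of [1] (Theorem 5.7 there, or Theorem 5.6 after subtracting $\lfloor a_n\rfloor$).

### Previous proofs

The asymptotic distribution of the maximum, $K=1$, is due to Ivchenko; see [3, 4] and the account in [1, §1]. The theorem for general $K$, and its formulation through $Z_{n,i}$, are due to Gnedin, Janson and Malinovsky [1]. The only proofs I know are theirs. Both of their complete proofs condition on $\tau_n$, use a Stirling estimate [1, Lemma 4.1], and treat the oscillating fractional part of $a_n$ by a subsequence lemma.

* The first proof [1, §5] also poissonises the number of boxes. It makes two successive point process approximations, with two truncation levels, and transfers the resulting fixed-time theorem to the stopping time.
* The second proof [1, §6] adds random fractional parts to the counts and proves vague convergence of the resulting point processes. It removes the conditioning by a lemma based on Skorohod coupling, and then removes the fractional parts.

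A third route, through asymptotic independence and continuity of composition, is sketched in [1, §8].

### What is new

The new step is to record the ties with the $K$th count together with the stopping time. Both laws in the theorem then have explicit product densities, and it suffices to look at their ratio. This removes the intermediate processes, the fixed-time theorem, the truncations, the weak convergence theory and the subsequences. The proof uses only the multinomial formula, Stirling's formula and dominated convergence. No result of [1] is assumed.

The other ingredients are known. Sorting the boxes into classes at the stopping time goes back to Ivchenko (see [1, §4.1]). The estimates in Step 2 also occur in [1, §4], and we prove the simple case needed. Step 3 is Scheffé's argument [6]. Comparing densities is a classical method for extremes of continuous samples [5].

Section 2 contains the whole proof. Section 3 derives the point process formulations in [1]. Section 4, which is not needed for Theorem 1, determines the rate of convergence; I know of no earlier rate for this theorem.

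## 2. Proof of Theorem 1

For real $s$ write $t=\alpha_n+s$. When $t>0$, let

$$
p_k=e^{-t}\frac{t^k}{k!},\qquad P=\sum_{j\le m}p_j,\qquad Q_k=\sum_{j\ge k}p_j .
$$

These are the probabilities that a given box holds exactly $k$, at most $m$, and at least $k$ balls at time $t$. Also put

$$
\lambda_k=(e-1)\,e^{a_n+(e-1)s-k}=\frac{n\,e^{(e-1)t-k}}{\sqrt{2\pi eL}},
\qquad
\Lambda_k=\sum_{j\ge k}\lambda_j=e^{a_n+(e-1)s-k+1}.
$$

### Step 1. Two exact densities

The *head* of a nonincreasing integer sequence is the list of all its terms that are at least as large as the $K$th. The possible finite heads

$$
v=(v_1\ge\dots\ge v_K=\dots=v_J),\qquad J\ge K,
$$

form a countable set. For such a $v$, write $r=v_K$ and $d=1+\ell+J$, and let $v!$ be the product of the factorials of the multiplicities of the values in $v$. The reason for keeping ties is this:

> A sequence has head $v$ if and only if its terms that are $\ge r$ are exactly $v_1,\dots,v_J$.

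Let $V_n$ be the head of $(M_{n,i})_i$ and $W_n$ the head of $(Z_{n,i})_i$. Let $f_n(s,v)$ and $g_n(s,v)$ be the densities of $(\tau_n-\alpha_n,V_n)$ and $(\tau,W_n)$ with respect to Lebesgue measure times counting measure.

Suppose that $t>0$, $r>m+1$ and $n\ge d$. Then $\tau_n=t$ and $V_n=v$ exactly when one box receives its $(m+1)$st ball at time $t$ and, among the other boxes at that time,

* $\ell$ hold at most $m$ balls,
* $J$ hold $v_1,\dots,v_J$ balls, and
* the remaining $n-d$ hold more than $m$ and fewer than $r$ balls.

The time at which a given box receives its $(m+1)$st ball has density $p_m$, and the boxes are independent. So, with $(n)_d=n(n-1)\cdots(n-d+1)$,

$$
f_n(s,v)=\frac{(n)_d}{\ell!\,v!}\;p_m\,P^{\ell}\,\Bigl(\prod_{i=1}^Jp_{v_i}\Bigr)\,(1-P-Q_r)^{n-d}. \tag{1}
$$

Given $\tau=s$, we have $Z_{n,i}=k$ exactly when $\xi_i\in(k-1-y,\,k-y]$, where $y=a_n+(e-1)s$. The numbers of points in these intervals are independent Poisson variables with means $(e-1)e^{y-k}=\lambda_k$. Hence

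$$
g_n(s,v)=\frac{1}{\ell!\,v!}\;e^{-s}\,(e^{-s})^{\ell}\,\Bigl(\prod_{i=1}^J\lambda_{v_i}\Bigr)\exp(-e^{-s}-\Lambda_r). \tag{2}
$$

Dividing (1) by (2) gives

$$
\frac{f_n(s,v)}{g_n(s,v)}
=\frac{(n)_d}{n^d}\cdot\frac{np_m}{e^{-s}}\cdot\Bigl(\frac{nP}{e^{-s}}\Bigr)^{\ell}\cdot\Bigl(\prod_{i=1}^J\frac{np_{v_i}}{\lambda_{v_i}}\Bigr)\cdot\frac{(1-P-Q_r)^{n-d}}{\exp(-e^{-s}-\Lambda_r)} . \tag{3}
$$

### Step 2. Estimates for one box

We claim that if $s$ is fixed and $k=a_n+O(1)$ is an integer, then

$$
np_m\to e^{-s},\qquad nP\to e^{-s},\qquad np_k\sim\lambda_k,\qquad nQ_k\sim\Lambda_k . \tag{4}
$$

We have $t\sim L$. The first two statements follow from $np_m=(t/L)^me^{-s}$ and $P=p_m(1+O(1/t))$.

Next, $k\sim eL$ and $h:=et-k=O(\log L)$, so $h^2/k\to0$. Stirling's formula gives

$$
p_k\sim\frac{e^{-t}(et/k)^k}{\sqrt{2\pi k}}
=\frac{e^{-t}(1+h/k)^k}{\sqrt{2\pi k}}
\sim\frac{e^{-t+h}}{\sqrt{2\pi eL}}=\frac{\lambda_k}{n}.
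$$

Finally, $t/k\to1/e$, so

$$
\frac{Q_k}{p_k}=\sum_{j\ge0}\frac{t^j}{(k+1)\cdots(k+j)}\longrightarrow\sum_{j\ge0}e^{-j}=\frac{\Lambda_k}{\lambda_k}, \tag{5}
$$

the terms being dominated by $2^{-j}$ for large $n$. This proves (4).

### Step 3. The ratio tends to 1

Let $R_n=f_n(\tau,W_n)/g_n(\tau,W_n)$. Then

$$
d_{\rm TV}\bigl((\tau_n-\alpha_n,V_n),(\tau,W_n)\bigr)
=\sum_v\int_{\mathbb R}(g_n-f_n)^+\,ds=\mathbb E\,(1-R_n)^+ . \tag{6}
$$

Fix a realisation of $\tau,\xi_1,\xi_2,\dots$, and take $s=\tau$ and $v=W_n$. Each entry of $v$ equals one of $Z_{n,1},\dots,Z_{n,K}$, and so is $a_n+O(1)$. Since $Z_{n,i}\ge Z_{n,K}$ forces $\xi_i>\xi_K-1$, the length of $v$ is at most

$$
J^*=\#\{i:\xi_i>\xi_K-1\},
$$

which is almost surely finite and does not depend on $n$.

Thus (3) applies for large $n$. Its first four factors tend to 1, by (4) and because $d$ is bounded. Since $\Lambda_r$ is bounded, (4) also gives $n(P+Q_r)=e^{-s}+\Lambda_r+o(1)=O(1)$. Therefore

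$$
(n-d)\log(1-P-Q_r)=-e^{-s}-\Lambda_r+o(1),
$$

and the last factor tends to 1 as well.

So $R_n\to1$ almost surely, and (6) tends to 0 by bounded convergence. Keeping only the first $K$ entries of each head cannot increase the total variation distance. This proves Theorem 1. ∎

## 3. The point process formulations

Write $b_n=\lfloor a_n\rfloor$ and $c_n=a_n-b_n$, and fix an integer $q$. By Theorem 1, we can couple the two sequences so that $M_{n,i}=Z_{n,i}$ for all $i\le K$ with probability $1-o(1)$. If this happens and $Z_{n,K}<b_n+q$, then the multisets $\{M_{n,i}-b_n\}_i$ and $\{Z_{n,i}-b_n\}_i$ agree on $[q,\infty)$. Moreover,

$$
\mathbb P(Z_{n,K}\ge b_n+q)\le\mathbb P\bigl(\xi_K+(e-1)\tau>q-2\bigr).
$$

The right side does not depend on $n$ and tends to 0 as $K\to\infty$. Hence the total variation distance between the restrictions of the two point processes to $[q,\infty)$ tends to 0. This is [1, Theorem 5.9].

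Along any subsequence with $c_n\to c$, the process $\{Z_{n,i}-b_n\}_i$ converges almost surely to $\{\lceil\xi_i+(e-1)\tau+c\rceil\}_i$ in the vague topology on $(-\infty,\infty]$. By the previous paragraph, $\{M_{n,i}-b_n\}_i$ converges in distribution to the same limit. This is the content of [1, Theorem 5.8].

## 4. A by-product: the exact order of the error

Keeping the error terms in Step 2 gives a sharp rate. Put

$$
\varepsilon=\frac{\log L}{L},\qquad \delta=\frac{(m+\frac12)^2(\log L)^2}{2eL},
$$

so that $\varepsilon=o(\delta)$. Implied constants in this section depend only on $m,\ell,K$.

**Theorem 2.**

*(a) If $a_n$ is replaced by $a_n-\delta$ in the definition of $Z_{n,i}$, then the distance in Theorem 1 is $O(\log\log n/\log n)$.*

*(b) With the original $a_n$, that distance is bounded above and below by positive constant multiples of $(\log\log n)^2/\log n$ for large $n$. The same holds with the first coordinate deleted.*

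**Proof.** (a) Suppose that $1\le B\le1+3\log L$, $|s|\le B$ and $|k-a_n|\le2B$. Then, uniformly,

$$
t=L(1+O(\varepsilon)),\qquad k=eL(1+O(\varepsilon)),\qquad h=et-k=(m+\tfrac12)\log L+O(B).
$$

As in Step 2, $np_m$ and $nP$ are both $e^{-s}(1+O(\varepsilon))$. Stirling's formula and the expansion of $\log(1+h/k)$ give

$$
\log\frac{np_k}{\lambda_k}=-\frac{h^2}{2k}-\frac12\log\frac{k}{eL}+O(1/L)=-\delta+O(B\varepsilon).
$$

The $j$th term of the series for $Q_k/p_k$ in (5) lies between $(t/k)^j(1-j^2/k)$ and $(t/k)^j$. So $Q_k/p_k=(1+O(\varepsilon))\Lambda_k/\lambda_k$.

Use primes for the quantities defined with $a_n-\delta$ in place of $a_n$. Thus $\lambda_k'=e^{-\delta}\lambda_k$ and $\Lambda_k'=e^{-\delta}\Lambda_k$, and (2), (3) and (6) hold with primes. We have shown that

$$
\frac{np_m}{e^{-s}},\quad\frac{nP}{e^{-s}},\quad\frac{np_k}{\lambda_k'},\quad\frac{nQ_k}{\Lambda_k'}\qquad\text{are all }1+O(B\varepsilon). \tag{7}
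$$

Now take

$$
B=1+|\tau|+|\xi_1|+|\xi_K|,\qquad Y=J^*+e^{-\tau}+e^{-\xi_K}.
$$

The variables $e^{-\tau}$ and $e^{-\xi_i}$ have gamma distributions with shapes $\ell+1$ and $i$. In particular, $\tau,\xi_1,\dots,\xi_K$ have densities that are $O(e^{-|x|})$. Given $\xi_K$, the variable $J^*-K$ is Poisson with mean $(e-1)e^{-\xi_K}$. It follows that $B$ and $Y$ have finite second moments, and that the event

$$
G=\{B\le1+3\log L,\ Y\le L\}
$$

satisfies $\mathbb P(G^c)=O(1/L)$.

On $G$, take $s=\tau$ and $v=W_n'$. For large $n$, every entry of $v$ is within $2B$ of $a_n$, so (3) and (7) apply. Also $d=O(Y)$ and $\Lambda_r'\le e^{1-\xi_K}\le eY$. Hence $\log((n)_d/n^d)=O(L^2/n)$ and $P+Q_r=O(L/n)$, and

$$
(n-d)\log(1-P-Q_r)=-n(P+Q_r)+O(L^2/n)=-e^{-s}-\Lambda_r'+O(BY\varepsilon).
$$

Thus (3) gives $\log R_n'=O(BY\varepsilon)$ on $G$. Since $(1-x)^+\le|\log x|$ for $x>0$,

$$
\mathbb E(1-R_n')^+\le\mathbb P(G^c)+O(\varepsilon)\,\mathbb E[BY]=O(\varepsilon).
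$$

By (6), this proves (a).

(b) Given $\tau$, the event $Z_{n,i}\ne Z_{n,i}'$ requires $\xi_i$ to lie in an integer translate of a fixed interval of length $\delta$. For $i\le K$ this has probability $O(\delta)$, because the density of $\xi_i$ is $O(e^{-|x|})$. Together with (a), this gives the upper bound.

For the lower bound, (a) gives

$$
\mathbb P(M_{n,1}\le b_n)-\mathbb P(Z_{n,1}\le b_n)
=\mathbb P\bigl(-c_n<\xi_1+(e-1)\tau\le-c_n+\delta\bigr)+O(\varepsilon).
$$

The density of $\xi_1+(e-1)\tau$ is continuous and positive, hence bounded below on $[-1,1]$. Since $\varepsilon=o(\delta)$, the right side is at least a positive constant times $\delta$ for large $n$. So the lower bound holds already for the maximum alone. ∎
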